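# A short proof of quantum Brownian motion for the Anderson model with thermal noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fröhlich and Schenker proved that a lattice quantum particle in a random potential diffuses under arbitrarily weak Lindblad noise. We prove their theorem directly in the time domain, from a moment equation, an orthogonality argument and one energy inequality. The proof uses no Fourier transform, resolvent, Schur complement or Tauberian theorem. It also covers unbounded potentials, and shows that the diffusion constant vanishes exactly when the dimension is one and the potential has infinite variance.

## 1. The theorem

Let $H$ be the Anderson Hamiltonian on $\ell^2(\mathbb Z^d)$,
$$H(x,y)=u\,\mathbf 1_{|x-y|=1}+\omega(x)\,\delta_{xy},$$
where $u\ne0$ is real and the $\omega(x)$ are real i.i.d. random variables. The disorder strength $\lambda$ of [FS] is absorbed into $\omega$.

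We write operators as kernels $f(x,y)$, and call $\{(x,y):x+y=X\}$ the *fibre* over $X$. The noise has strength $g>0$ and acts within each fibre:
$$(Kf)(x,y)=g\sum_{x'+y'=x+y}k(x-y,\,x'-y')\,f(x',y').$$
Here $k(\xi,\eta)=r(0,\eta-\xi)-r(\xi,\eta)$, where $r$ is the gain kernel of [FS]. The Lindblad equation of [FS] is
$$\dot\rho_t=-G\rho_t,\qquad \rho_0=|0\rangle\langle0|,\qquad\text{where}\quad G=iA+K,\quad Af=Hf-fH. \tag{1}$$

From the hypotheses of [FS] (Assumptions 1.1 and 1.2, with the normalization made there) we use only the following.

- **(K1)** $k$ is a real matrix of norm at most $1$ on $\ell^2(\mathbb Z^d)$, and $k(\xi,0)=k(0,\eta)=0$.
- **(K2)** For some $c>0$ and all $\phi\in\ell^2(\mathbb Z^d)$, $\operatorname{Re}\langle\phi,k\phi\rangle\ge c\sum_{\xi\ne0}|\phi(\xi)|^2$.
- **(K3)** $k(R\xi,R\eta)=k(\xi,\eta)$ for every signed permutation $R$ of the coordinates.

The matrix $k$ is real because $r$ is even and is the Fourier transform of a real measure.

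Let $\sigma^2=\operatorname{Var}\omega(0)$, with $\sigma=\infty$ if $\mathbb E\,\omega(0)^2=\infty$.

**Theorem 1.** *For every law of $\omega(0)$ there is a constant $D$ such that*
$$\lim_{t\to\infty}\frac1t\sum_x x_ix_j\,\mathbb E\rho_t(x,x)=D\,\delta_{ij},\qquad \frac{4cg\,u^2}{g^2+2\sigma^2}\le D\le\frac{4u^2}{cg}.$$
*In particular, $0<D<\infty$ whenever $\sigma<\infty$.*

**Theorem 2.** *If $\sigma=\infty$, then $D>0$ for $d\ge2$ and $D=0$ for $d=1$.*

### Previous work

The main theorem of Fröhlich and Schenker [FS, Theorem 1.1] says that this limit exists and equals $D\delta_{ij}$ with $0<D<\infty$. Their statement does not mention a bound on $\omega$. Their proof uses the operator norm of the generator, so it applies to bounded potentials. Theorem 2 shows that some restriction is necessary.

I know of no other proof of their theorem. The related results for fluctuating potentials in [S, STZ] use the same augmented-space method. Subdiffusion in one dimension for fat-tailed disorder has been predicted on physical grounds; see [GP, §4.2.4].

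### What is new

Section 2 is a complete proof of Theorem 1, which contains the theorem proved in [FS]. It replaces their machinery as follows.

| In [FS] | Here |
|---|---|
| A propagation estimate, a generalized Fourier transform, and two derivatives of the transformed semigroup | One sum over translates (Step 1) |
| A Schur complement with a singular term, and a weak-limit theorem for resolvents | An orthogonality argument (Step 2) |
| A Tauberian theorem | An energy inequality (Step 3) |

The only outside result needed is the existence of solutions to a linear evolution equation. For bounded $\omega$ this is just the exponential series.

The extension to unbounded potentials and Theorem 2 are also new, to my knowledge. Theorem 2 is proved in Section 3. An appendix recovers the two companion results of [FS] on the dependence on $g$. Section 2 uses neither.

Several ideas are borrowed. The space $\mathcal H$, the integrated form of (4), and the constraint defining $\mathcal C$ below appear in other notation in [FS]. Step 1 follows Aris's method of moments [A]. Approximate correctors and dense-range criteria are familiar from Kipnis–Varadhan theory [KV, HTV]. Parity under velocity reversal is used for Green–Kubo formulas in [BO].

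## 2. Proof of Theorem 1

### Notation

Write $A=T+V$, where
$$(Tf)(x,y)=u\sum_{|e|=1}\big[f(x+e,y)-f(x,y+e)\big],\qquad (Vf)(x,y)=(\omega(x)-\omega(y))f(x,y).$$
For a random kernel $f$, put $|f|_X^2=\mathbb E\sum_{x+y=X}|f(x,y)|^2$. The translations
$$(S_af)(x,y;\omega)=f\big(x+a,\,y+a;\,\omega(\cdot-a)\big)$$
commute with $T$, $V$ and $K$, and $|S_af|_X=|f|_{X+2a}$.

Call $f$ *stationary* if $S_af=f$ for all $a$. Let $\mathcal H$ be the Hilbert space of stationary kernels with
$$\|f\|^2=\sum_x\mathbb E|f(x,0)|^2=\sum_{X\in\{0,1\}^d}|f|_X^2<\infty.$$
The two sums agree because $\mathbb E|f(x,y)|^2$ depends only on $x-y$, and each value of $x-y$ occurs once in each. Inner products are antilinear in the first argument. Let $Q$ be the orthogonal projection that erases the diagonal $x=y$, and put $\gamma=cg$. We use three facts.

**(a)** $A$ is self-adjoint on $\mathcal D=\{f\in\mathcal H:Vf\in\mathcal H\}$. Indeed, $V$ is multiplication by a real function, and the shifts by $e$ and $-e$ in $T$ are mutually inverse unitaries.

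**(b)** Applying (K1) and (K2) in each fibre gives $K=QKQ$, $\|K\|\le g$ and $\operatorname{Re}\langle f,Kf\rangle\ge\gamma\|Qf\|^2$. Hence
$$\operatorname{Re}\langle f,Gf\rangle\ge\gamma\|Qf\|^2\qquad(f\in\mathcal D). \tag{2}$$

**(c)** Transposition $f(x,y)\mapsto f(y,x)$ is a unitary involution that preserves $\mathcal D$. It anticommutes with $A$, and it commutes with $K$ by (K3). So the splitting $f=f_++f_-$ into symmetric and antisymmetric parts is orthogonal, $A$ exchanges the two parts, and $K$ preserves them. Antisymmetric kernels lie in $Q\mathcal H$.

Finally, the velocity in the first direction is the non-random antisymmetric kernel
$$J(x,y)=-iu\,(x_1-y_1)\,\mathbf 1_{|x-y|=1},\qquad\|J\|^2=2u^2.$$

### Step 1. The moment equations

Let $\mathcal B$ be the Banach space of random kernels with norm $\sum_X(1+|X|^2)\,|f|_X$. The operators $T$ and $K$ are bounded on $\mathcal B$, since they move $X$ by at most one step. If $\omega$ is bounded, so is $V$, and $\rho_t=e^{-tG}\rho_0$ is a $C^1$ curve in $\mathcal B$ with $V\rho_t\in\mathcal B$.

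The same conclusion holds for any $\omega$ by the bounded perturbation theorem [P, §3.1]: adding a bounded operator to the generator of a strongly continuous semigroup gives another such generator, with the same domain. Here $-iV$ generates a group of isometries of $\mathcal B$, and $V\rho_0=0$. The solution is given by the Dyson series, which for each fixed $\omega$ is also the unique Hilbert–Schmidt solution of (1).

By uniqueness, (K3) and the i.i.d. assumption, $\mathbb E\rho_t(x,x)$ is invariant under signed permutations of the coordinates. It is real, because $\rho_t^*$ also solves (1). Thus
$$\sum_x x_ix_j\,\mathbb E\rho_t(x,x)=\delta_{ij}M(t),\qquad M(t):=\sum_x x_1^2\,\mathbb E\rho_t(x,x)\in\mathbb R. \tag{3}$$

**Lemma 1.** *There is a $C^1$ curve $F_t$ in $\mathcal H$, with values in $\mathcal D$, such that*
$$F_0=0,\qquad\dot F_t=J-GF_t,\qquad\dot M(t)=2\langle J,F_t\rangle. \tag{4}$$

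*Proof.* The sum over translates $\Sigma f=\sum_aS_af$ is stationary, and the triangle inequality gives $\|\Sigma f\|\le\sum_X|f|_X$. The map $\Sigma$ commutes with $T$, $V$, $K$, and with matrix multiplication by $J$ on either side.

So $\Sigma\rho_t$ solves $\dot f=-Gf$ in $\mathcal H$, starting from the identity matrix $I$. Since $GI=0$, (2) shows that $\|\Sigma\rho_t-I\|$ is nonincreasing. Hence $\Sigma\rho_t=I$ for all $t\ge0$.

Let $z$ denote multiplication by $(x_1+y_1)/2$, and set $F_t=\Sigma(z\rho_t)$. Being constant on fibres, $z$ commutes with $V$ and $K$. The formula for $T$ then gives
$$G(zf)-zGf=\tfrac12(Jf+fJ).$$
Therefore $\dot F_t=-GF_t+\tfrac12(JI+IJ)=J-GF_t$.

Finally, $V\rho_t$ and $K\rho_t$ vanish on the diagonal, so
$$\dot\rho_t(y,y)=-iu\sum_{x:\,|x-y|=1}\big[\rho_t(x,y)-\rho_t(y,x)\big].$$
Multiply by $y_1^2$, average, and sum over $y$:
$$\dot M=iu\sum_{|x-y|=1}(x_1^2-y_1^2)\,\mathbb E\rho_t(x,y)=2\sum_{x,y}\overline{J(x,y)}\;\mathbb E(z\rho_t)(x,y)=2\langle J,F_t\rangle.\qquad\square$$

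### Step 2. Approximate equilibria

An equilibrium of (4) would be a solution of $G\chi=J$. An approximate solution will be enough, provided its error is off-diagonal, where the damping (2) acts. So define
$$\mathcal C=\{\chi\in\mathcal D:\ A\chi\in Q\mathcal H\}.$$
Both $G$ and $G^*=-iA+K^*$ map $\mathcal C$ into $Q\mathcal H$.

**Lemma 2.** *$G\mathcal C$ is dense in $Q\mathcal H$.*

*Proof.* Let $v\in Q\mathcal H$ be orthogonal to $G\mathcal C$. For every $\chi\in\mathcal D$ we have $\chi_+\in\mathcal C$, because $A\chi_+$ is antisymmetric. By (c),
$$0=\langle v,G\chi_+\rangle=\langle v_-,iA\chi\rangle+\langle K^*v_+,\chi\rangle.$$
Since $A$ is self-adjoint, this says that $v_-\in\mathcal D$ and $iAv_-=K^*v_+\in Q\mathcal H$. Thus $v_-\in\mathcal C$, and so
$$0=\langle v,Gv_-\rangle=\langle v_+,K^*v_+\rangle+\langle v_-,Kv_-\rangle.$$
By (b), the real part of the right side is at least $\gamma\|v\|^2$. Hence $v=0$. $\square$

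Choose $\chi_n\in\mathcal C$ with $\varepsilon_n:=\|J-G\chi_n\|\to0$. For $\chi\in\mathcal C$ we have $\langle\chi,G\chi\rangle=\langle Q\chi,G\chi\rangle$, so (2) gives $\gamma\|Q\chi\|\le\|G\chi\|$. Applied to $\chi_n-\chi_m$, this shows that $Q\chi_n$ converges to some $w\in Q\mathcal H$.

### Step 3. The limit exists

Fix $n$ and put $W_t=F_t-\chi_n$. Then $\dot W=(J-G\chi_n)-GW$, and $J-G\chi_n\in Q\mathcal H$. By (2),
$$\frac{d}{dt}\|W\|^2\le2\varepsilon_n\|QW\|-2\gamma\|QW\|^2\le\frac{\varepsilon_n^2}{\gamma}-\gamma\|QW\|^2.$$
Integrating from $W_0=-\chi_n$ gives
$$\frac1t\int_0^t\|QW_s\|^2\,ds\le\frac{\varepsilon_n^2}{\gamma^2}+\frac{\|\chi_n\|^2}{\gamma t}.$$
By (4), $M(0)=0$, $J=QJ$ and the Cauchy–Schwarz inequality,
$$\limsup_{t\to\infty}\left|\frac{M(t)}t-2\langle J,Q\chi_n\rangle\right|=\limsup_{t\to\infty}\left|\frac2t\int_0^t\langle J,QW_s\rangle\,ds\right|\le\frac{2\|J\|\,\varepsilon_n}{\gamma}.$$
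Letting $n\to\infty$, we obtain
$$\lim_{t\to\infty}\frac{M(t)}t=D:=2\langle J,w\rangle. \tag{5}$$

### Step 4. The bounds

The number $D$ is real, and $\langle G\chi_n,\chi_n\rangle=\langle G\chi_n,Q\chi_n\rangle\to D/2$. So (2) gives
$$2\gamma\|w\|^2\le D\le2\|J\|\,\|w\|. \tag{6}$$
Hence $\|w\|\le\|J\|/\gamma$ and $D\le4u^2/\gamma$.

For $\psi\in\mathcal C$ we have $\langle\psi,G\chi_n\rangle=\langle G^*\psi,Q\chi_n\rangle$. In the limit,
$$\langle\psi,J\rangle=\langle G^*\psi,w\rangle. \tag{7}$$

If $\sigma=\infty$, the claimed lower bound is $0$ and follows from (6). If $\sigma<\infty$, take $\psi=J$. Convolution operators commute, so $TJ=0$. Also $VJ$ is off-diagonal, and $\|VJ\|^2=2\sigma^2\|J\|^2$. Thus $J\in\mathcal C$, and by (c),
$$\|G^*J\|^2=\|VJ\|^2+\|K^*J\|^2\le(2\sigma^2+g^2)\|J\|^2.$$
Now (7) gives $\|w\|^2\ge\|J\|^2/(g^2+2\sigma^2)$, and (6) gives $D\ge4\gamma u^2/(g^2+2\sigma^2)$. With (3) and (5), this proves Theorem 1. $\blacksquare$

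## 3. Infinite variance: proof of Theorem 2

By (6) and (7), $D>0$ if some $\psi\in\mathcal C$ has $\langle J,\psi\rangle\ne0$. If there is no such $\psi$, then $D=2\lim_n\langle J,\chi_n\rangle=0$. For $\psi\in\mathcal D$,
$$(A\psi)(y,y)=2u\sum_{|e|=1}\psi_-(y+e,y),\qquad\langle J,\psi\rangle=2iu\,\mathbb E\,\psi_-(e_1,0). \tag{8}$$
So the question is whether $\mathcal D$ contains a divergence-free flow with nonzero mean.

**The case $d=1$.** Let $\psi\in\mathcal C$. By (8), $j=\psi_-(y+1,y)$ does not depend on $y$. It is therefore a shift-invariant random variable, and is constant by ergodicity. Since $\psi_-\in\mathcal D$, the variable $j\,(\omega(1)-\omega(0))$ is square integrable. When $\sigma=\infty$, independence gives $\mathbb E(\omega(1)-\omega(0))^2=\infty$. Hence $j=0$, so $\langle J,\psi\rangle=0$ and $D=0$.

**The case $d\ge2$.** We route a flow around the edges where $\omega$ changes too much. Call an edge $\{x,y\}$ *bad* if $|\omega(x)-\omega(y)|>N$. Choose $N$ so large that the probability $p$ of this event satisfies $4p^{1/7}\le\frac12$.

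Let $P_x$ be the unit square with corners $x$, $x+e_1$, $x+e_2$, $x+e_1+e_2$. Link two such squares if they share a bad edge. A self-avoiding chain of $n$ links crosses $n$ distinct edges of one plane. Each edge meets six others in that plane, so at least $n/7$ of the crossed edges can be chosen pairwise disjoint. The probability that such a chain starts at $P_x$ is therefore at most $4^np^{n/7}\le2^{-n}$.

Let $h(x)$ be the least value of $y_2$ over the squares $P_y$ in the cluster of $P_x$. Then $\mathbb P(x_2-h(x)\ge n)\le2^{-n}$, so $h(x)-x_2$ is a square-integrable stationary field. Define an antisymmetric kernel $\psi\in\mathcal H$ by
$$\psi(x+e_1,x)=h(x)-h(x-e_2),\qquad\psi(x+e_2,x)=h(x-e_1)-h(x),$$
and $\psi(x,y)=0$ unless $x-y\in\{\pm e_1,\pm e_2\}$.

On each edge, $\psi$ is the difference of $h$ on the two adjoining squares. It therefore vanishes on bad edges, so $\|V\psi\|\le N\|\psi\|$ and $\psi\in\mathcal D$. The four differences around a vertex cancel, so $\psi\in\mathcal C$ by (8). Finally, $\mathbb E\,\psi(e_1,0)=1$. Hence $D>0$. $\blacksquare$

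## Appendix. Dependence on $g$

The same method gives Theorems 1.2 and 1.3 of [FS]. Write $K=gK_1$, and note that $\mathcal C$ does not depend on $g$. By Step 2, the map $G\chi\mapsto Q\chi$ for $\chi\in\mathcal C$ extends to an operator $R_g$ on $Q\mathcal H$, with $\|R_g\|\le1/(cg)$ and $w=R_gJ$.

**No disorder.** *If $\omega=0$, then $D=Cu^2/g$, with $C$ independent of $u$ and $g$, and $4c\le C\le4/c$.*

On the non-random kernels in $Q\mathcal H$, the operator $A$ vanishes and $K_1$ is invertible by (b). So $w=g^{-1}K_1^{-1}J$, and the claim follows from (5) and Theorem 1. The upper bound is written as strict in [FS], but it is attained for pure dephasing, where $K_1=Q$ and $c=1$.

**Localization.** *Exclude the case $d=1$, $\sigma=\infty$. Suppose that at $g=0$ we have $\ell^2:=\sup_tM(t)<\infty$. Then $D(g)/g$ has a limit in $(0,\ell^2/c]$ as $g\downarrow0$.*

Lemma 1 also holds at $g=0$. There (4) gives $F_t=\int_0^te^{-isA}J\,ds$ and
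$$M(t)=\|F_t\|^2=\int\frac{2-2\cos ts}{s^2}\,d\mu(s),$$
where $\mu$ is the spectral measure of $A$ for $J$. Averaging over $t$ and using Fatou's lemma gives $2\int s^{-2}d\mu\le\ell^2$. Thus $J=iA\phi$ with $\|\phi\|^2\le\ell^2/2$. By (c) we may take $\phi$ symmetric, so that $\phi\in\mathcal C$ and $\phi\perp J$.

Now $G\phi=J+K\phi$ and $G^*\phi=-J+K^*\phi$. Put $U_g=R_gK_1$ and $f=Q\phi$. The first identity, and the second combined with (7), give
$$w=f-gU_gf,\qquad D/g=2\langle\phi,K_1w\rangle.$$
With (6), this yields $\|w\|\le\|\phi\|/c$ and $D/g\le\ell^2/c$. By (6) and (7), with a fixed $\psi\in\mathcal C$ not orthogonal to $J$, the ratio $D/g$ stays bounded away from zero as $g\downarrow0$.

It remains to show that $gU_gf$ converges. This is the standard ergodic argument for pseudo-resolvents. Evaluating on the dense set $(iA+bK_1)\mathcal C$ gives $R_g-R_b=(b-g)R_gK_1R_b$ for $b>0$. Hence
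$$U_g-U_b=(b-g)U_gU_b,\qquad\|gU_g\|\le1/c.$$
Let $v$ be a weak limit point of $bU_bf$ as $b\downarrow0$. Applying the identity to $bf$ and passing to the limit gives $gU_gv=v$. For fixed $b$, the identity also gives
$$gU_g(f-bU_bf)=g(1-gU_g)U_bf\to0\qquad(g\downarrow0).$$
The vectors on which $gU_g\to0$ form a closed, hence weakly closed, subspace. It therefore contains $f-v$, and so $gU_gf\to v$. $\square$
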